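\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\Ew}{\mathcal E_w}
\newcommand{\DE}{D(\mathcal E)}
\newcommand{\W}{\mathcal W}
\newcommand{\Sm}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\begin{document}

\title{Lattice Approximation and Rupture\\ of the Thin Film Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
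\maketitle

\begin{abstract}
We show that the reversible diffusion associated with the one-dimensional thin film equation with thermal noise and degenerate mobility is the limit of its Gr\"un--Rumpf discretization. For the mobility $h^n$ we prove that the film ruptures if and only if $n<7$. More precisely, the set of times with at least $k$ dry points is empty if $n+k\geq 8$ and has Hausdorff dimension $1-k/(8-n)$ otherwise. The proofs use Mosco convergence and a Meyers--Serrin theorem for the generating Dirichlet form.
\end{abstract}

\section{Introduction}

The height $h$ of a liquid film over $I=[0,1]$, driven by surface tension and thermal noise, formally obeys the equation \cite{DMS,GMR}
\begin{equation}\label{stfe}
\partial_t h=-\partial_x\bigl(m(h)\,\partial_x^3h\bigr)+\sqrt2\,\partial_x\bigl(\sqrt{m(h)}\,\dot W\bigr),
\end{equation}
where $\dot W$ is space-time white noise. The mobility is $m(h)=h^3$ under the no-slip condition, $h^2$ for Navier slip and $h$ for Darcy's law. Gess, Otto and Sauerbrey \cite{GOS} recently gave a meaning to (\ref{stfe}) by constructing a process $(h_t)_{t\geq0}$, here called the thin film diffusion, such that
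\begin{itemize}
\item[i)] $(h_t)$ is reversible for the Gibbs measure $\mu^+$ of the surface energy $\frac12\int (h')^2$ on the nonnegative profiles of unit mass, and
\item[ii)] its Dirichlet form $\E$ is the gradient form of the metric in which the deterministic thin film equation is a gradient flow.
\end{itemize}

The construction leaves two basic questions open. The first is whether $(h_t)$ is the limit of the thermodynamically consistent discretization of (\ref{stfe}), which Gess, Gvalani, Kunick and Otto \cite{GGKO} derived from the scheme of Gr\"un and Rumpf \cite{GR}. In \cite{GOS} the discrete processes are shown to be tight. Convergence is obtained there for a simplified model, in which $m$ is bounded above and below and the constraint $h\geq0$ is dropped. For the actual model, the identification of weak and strong Sobolev spaces is named as an obstacle \cite[section 2.2]{GOS}. The second question is whether the film ruptures. At a fixed time $h_t$ is strictly positive, and for $m(h)=h^n$ with $n\geq2$ the discrete films are strictly positive at all times, but the limit may still have zeros at exceptional times. In this paper we answer both questions.

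\smallskip

Without noise, positivity is preserved for $n\geq7/2$ and can fail for $n<1/2$, cf. \cite{BF,BBD}. Positive or nonnegative solutions for spatially regular noise are constructed e.g. in \cite{FG,DGGG}. For white noise, rupture is discussed in \cite{GGKO} at the level of the small noise rate functional, where $8$ appears as the critical exponent. We find that the critical exponent for the process itself is $7$. The closest rigorous result known to us concerns the second order heat equation with reflection, whose simultaneous contact points were studied by Dalang, Mueller and Zambotti \cite{DMZ}.

\smallskip

For the passage to the limit we use the idea of Andres and von Renesse \cite{AvR}, who approximate the Wasserstein diffusion by reversible particle systems, cf. also \cite{Kol}. The lower bound in the Mosco convergence of Kuwae and Shioya \cite{KS} is obtained by taking limits in the integration by parts formulas. This leads to a weak Sobolev space, and a Meyers--Serrin property is needed to identify it with the domain of $\E$. In \cite{AvR} that property comes from an assumption of Markov uniqueness. Here we prove it, by adapting the classical device of translating a Sobolev function into its domain. (For unweighted forms on convex subsets of Wiener space see \cite{Hino}.) The same property supplies the test functions which exclude rupture for $n\geq7$.

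\section{Set Up and Main Results}

Throughout, $m:(0,\infty)\to(0,\infty)$ is continuous and nondecreasing, with $m(r)\leq C(1+r)^q$ for some $q\geq0$. Let $X=\{h\in C(I)\,|\,\int h=1\}$ carry the uniform topology and put
\[
X^+=\{h\in X\,|\,h\geq0\},\qquad \Omega=\{h\in X\,|\,\min h>0\}.
\]
Let $\mu$ be the law of $1+B-\int_IB$ for a standard Brownian motion $B$, and let $\mu^+=\mu(\cdot\,|\,X^+)$. One has $\mu(X^+\setminus\Omega)=0$, see \cite[section 1.3]{GOS}. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(I)$, $\norm{\cdot}$ for the norm of $L^2(\mu^+)$, and $\norm{\cdot}_\alpha$ for the sum of the uniform norm and the $\alpha$-H\"older seminorm.

A cylinder function is of the form $F(h)=\Phi(\langle h,p_1\rangle,\dots,\langle h,p_r\rangle)$ with $\Phi\in C_b^\infty(\R^r)$ and $p_i\in C^\infty(I)$. Its gradient is $\nabla F=\sum_i\partial_i\Phi\cdot p_i'$, and
\[
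\E(F)=\int|\nabla F(h)|_h^2\,\mu^+(dh),\qquad |\xi|_h^2:=\int_Im(h(x))\,\xi(x)^2\,dx.
\]
Admitting $p_i\in H^1(I)$ and $\Phi$ of polynomial growth, as in \cite{GOS}, leads to the same closure by dominated convergence.

For $N\in\N$ let $X_N\subset X$ consist of the functions which are linear on each cell $I_i=[\frac{i-1}N,\frac iN]$. Let $\mu_N$ be the probability measure on $X_N$ with density proportional to $\exp(-\frac12\int(h')^2)$, and $\mu_N^+=\mu_N(\cdot\,|\,X^+)$. Denote by $\lambda_0,\dots,\lambda_N$ the hat functions of the grid, normalized to have integral one. For smooth $f$ on $X_N$ define step functions on $I$ by
\[
\nabla_Nf(h)=N\,df_h(\lambda_i-\lambda_{i-1}),\qquad m_N(h)=\Bigl(N\int_{I_i}\frac{dx}{m(h(x))}\Bigr)^{-1}\qquad\text{on }I_i.
\]
The Dirichlet form of the scheme \cite[sections 2.2 and 2.4]{GOS} is given by
\[
\E_N(f)=\int\int_Im_N(h)\,|\nabla_Nf(h)|^2\,dx\,\mu_N^+(dh).
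\]
We rely on the following facts from \cite[theorems I and III(i)]{GOS}.
\begin{itemize}
\item[(G)] \textit{The forms $\E$ and $\E_N$ are closable, and their closures, denoted by the same symbols, generate diffusions $(h_t)$ and $(h^N_t)$. Start them from $\mu^+$ and $\mu_N^+$. For all $T>0$ and $\alpha<1/2$, the paths of $(h_t)$ lie almost surely in the space-time H\"older space $C^{\alpha/4,\alpha}([0,T]\times I)$, and the laws of $(h^N_t)$ are tight in this space.}
\end{itemize}
The processes are always started in this way.

\begin{theorem}\label{thmconv}
For all $T>0$ and $\alpha<1/2$, $(h^N_\cdot)\Longrightarrow(h_\cdot)$ in $C^{\alpha/4,\alpha}([0,T]\times I)$ as $N\to\infty$.
\end{theorem}

\begin{theorem}\label{thmrupt}
Assume that $C^{-1}r^n\leq m(r)\leq Cr^n$ for $0<r\leq1$, with a real number $n\geq0$. For $k\geq1$ let
\[
\T_k=\{t\geq0\,|\,h_t\text{ has at least $k$ zeros in }I\}.
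\]
\begin{itemize}
\item[i)] If $n+k\geq8$, then almost surely $\T_k=\emptyset$.
\item[ii)] If $n+k<8$, then almost surely $\T_k$ is unbounded and $\dim_H\T_k=1-\dfrac k{8-n}$.
\end{itemize}
In particular, the film ruptures almost surely if $n<7$ and stays strictly positive forever if $n\geq7$.
\end{theorem}

\begin{remark}
In the no-slip case $n=3$ the rupture times have dimension $4/5$. There are times with four dry points, but none with five. The case $m\equiv1$ corresponds to the Cahn--Hilliard equation with reflection of Debussche and Zambotti \cite{DZ}, for which the maximal number of contact points is thus seven.
\end{remark}

\begin{remark}
For $m(r)=r^n$ with $n\geq2$ every $(h^N_t)$ is strictly positive at all times \cite[theorems II and III(ii)]{GOS}. By the two theorems, this feature of the scheme survives in the limit if and only if $n\geq7$.
\end{remark}

\section{Proof of theorem \ref{thmconv}}

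\subsection{Tightness}

The sequence $(h^N_\cdot)$ is tight by (G). We also need the potential theoretic counterpart of tightness for the limit. It follows from a standard formula for capacities, which we prove in the form used below.

\begin{lemma}\label{cap}
For a Borel set $A\subset X^+$ let $\sigma_A=\inf\{t\,|\,\int_0^t\one_A(h_s)\,ds>0\}$. For $\tau>0$,
\[
\EE\,e^{-\sigma_A/\tau}=\min\bigl\{\norm F^2+\tau\E(F)\,\big|\,F\in\DE,\ 0\leq F\leq1,\ F=1\text{ a.e. on }A\bigr\}.
\]
In particular, if $A$ is relatively open in $X^+$ and $F$ is as on the right hand side, then
\begin{equation}\label{hit}
\PP\bigl(h_t\in A\text{ for some }t\in[0,\tau]\bigr)\leq e\,\bigl(\norm F^2+\tau\E(F)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By a linear time change we may take $\tau=1$. Let $L$ be the generator and $a>0$. The functional $\norm F^2+\E(F)+a\int_A(1-F)^2d\mu^+$ is minimized by $F_a=1-(1+a\one_A-L)^{-1}1$, and $0\leq F_a\leq1$. Testing the Euler--Lagrange equation with $F_a$ and with $1$ shows that the minimum equals $\int F_a\,d\mu^+$. By the Feynman--Kac formula this is
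\[
1-\EE\int_0^\infty\exp\Bigl(-t-a\int_0^t\one_A(h_s)\,ds\Bigr)dt,
\]
which increases to $\EE\,e^{-\sigma_A}$ as $a\to\infty$. Hence $\norm F^2+\E(F)\geq\EE\,e^{-\sigma_A}$ for each admissible $F$. A weak limit point of $(F_a)$ in $\DE$ is admissible and satisfies the reverse inequality. For (\ref{hit}) note that, by path continuity, a visit to an open set $A$ during $[0,\tau]$ forces $\sigma_A\leq\tau$.
\end{proof}

\begin{corollary}\label{cutoff}
There are $\chi_R\in\DE$ with $0\leq\chi_R\leq1$, vanishing a.e. outside the compact set $\mathcal K_R=\{h\in X^+\,|\,\norm h_{1/4}\leq R\}$, such that $\norm{1-\chi_R}^2+\E(\chi_R)\to0$ as $R\to\infty$.
\end{corollary}

\begin{proof}
For $A=X^+\setminus\mathcal K_R$ we have $\sigma_A\to\infty$ almost surely by (G). Let $1-\chi_R$ be the minimizer in lemma \ref{cap} with $\tau=1$.
\end{proof}

\subsection{Identification of the Limit}

\subsubsection{The Weak Gradient}

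Let $\Sm$ be the space of smooth functions on $I$ with mean zero. The flux of $\psi\in\Sm$ is $j_\psi(x)=-\int_0^x\psi$. The derivative of a cylinder function $F$ in direction $\psi$ equals $\langle\nabla F,j_\psi\rangle$. For $\psi\in H^1(I)$ with mean zero, the image of $\mu$ under $h\mapsto h+\psi$ has the Cameron--Martin density
\[
\rho_\psi(h)=\exp\Bigl(\int\psi'\,dh-\frac12\int(\psi')^2\Bigr).
\]
If $\psi\in\Sm$, then $\int\psi'\,dh=[\psi'h]_0^1-\langle\psi'',h\rangle$. So $|\log\rho_\psi|$ is bounded on bounded subsets of $X$, and on all of $X^+$ if $\psi'(0)=\psi'(1)=0$. These bounds are uniform for $\psi$ in a bounded subset of $C^2(I)$.

\begin{definition}
Let $O=\Omega$ or $O=X$. A measurable map $\xi:O\to L^2(I)$ is a weak gradient of $F:O\to\R$ if for each $\psi\in\Sm$
\begin{equation}\label{weak}
F(h+\psi)-F(h)=\int_0^1\langle\xi(h+s\psi),j_\psi\rangle\,ds\qquad\text{for $\mu$-a.e. $h$ with }h,h+\psi\in O.
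\end{equation}
The space $\W$ consists of all $F\in L^2(\mu^+)$ having a weak gradient $\xi$ on $\Omega$ with $\Ew(F):=\int|\xi(h)|_h^2\,\mu^+(dh)<\infty$.
\end{definition}

By quasi-invariance and Fubini's theorem, an equivalent condition is the following. For each $\psi$ and a.e. $h$, the function $s\mapsto F(h+s\psi)$ has a locally absolutely continuous version on the interval $\{s\,|\,h+s\psi\in O\}$, with derivative $\langle\xi(h+s\psi),j_\psi\rangle$. Hence the weak gradient is unique and local, and it obeys the usual rules for products and truncations. We denote it by $\nabla F$ again.

Let $\Omega_R=\{h\in X\,|\,1/R\leq h\leq R\}$, which is a convex set. Call $G\in C_b(X)$ a test function for $\psi$ if, for some $R$, $G(h)=0$ unless $h,h+\psi\in\Omega_R$. Then $G_s:=G(\cdot-s\psi)\rho_{s\psi}$ is bounded and vanishes outside $\Omega_R$ for $s\in[0,1]$. For $F\in L^2(\mu^+)$ and $\xi$ of finite energy, (\ref{weak}) is equivalent to
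\begin{equation}\label{ibp}
\int F\,(G_1-G_0)\,d\mu=\int_0^1\int G_s\,\langle\xi,j_\psi\rangle\,d\mu\,ds\qquad\text{for all test functions }G.
\end{equation}
This is the integration by parts formula for the vector field $\psi\int_0^1G_s\,ds$. Since $m(h)\geq m(1/R)$ on $\Omega_R$, it is stable under limits in the norm of $\W$. Thus $\Ew$ is a closed extension of $\E$. The converse inclusion is proved in section \ref{secms}.

\begin{proposition}[Meyers--Serrin property]\label{ms}
$\DE=\W$ and $\E=\Ew$.
\end{proposition}

\subsubsection{Convergence of the Dirichlet Forms in Mosco Sense}

Let $\Pi_Nh\in X_N$ be the linear interpolation of $h\in X$ on the grid, plus the constant which restores unit mass. Then $\Pi_N$ maps $\mu$ to $\mu_N$, and $\Pi_Nh\to h$ uniformly. Hence $\one_\Omega\circ\Pi_N\to\one_\Omega$ $\mu$-a.e., and $\mu_N(\Omega)\to\mu(\Omega)$. It follows that $L^2(\mu_N^+)$ converges to $L^2(\mu^+)$ in the sense of \cite{KS}, along the restriction of bounded continuous functions. A sequence $f_N\in L^2(\mu_N^+)$ converges strongly (weakly) to $F$ in that sense if and only if $(f_N\one_\Omega)\circ\Pi_N\to F\one_\Omega$ strongly (weakly) in $L^2(\mu)$.

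The next two propositions together imply strong convergence of the semigroups, by \cite[theorem 2.4]{KS}. That the first one is only needed on a core is shown in \cite[section 3.2.2]{AvR}.

\begin{proposition}[Mosco II']
For each cylinder function $F$, the restrictions $f_N=F|_{X_N}$ converge strongly to $F$, and $\E_N(f_N)\to\E(F)$.
\end{proposition}

\begin{proof}
For $p\in C^\infty(I)$, the step function with value $N\langle p,\lambda_i-\lambda_{i-1}\rangle$ on $I_i$ is bounded uniformly in $N$ and tends to $p'$ a.e. So $\nabla_Nf_N(\Pi_Nh)\to\nabla F(h)$ boundedly and a.e. For $h\in\Omega$ we have $m_N(\Pi_Nh)\to m(h)$ uniformly on $I$, and $m_N(\Pi_Nh)\leq C(1+\norm h_\infty)^q$ whenever $\Pi_Nh\in\Omega$. Both claims follow by dominated convergence.
\end{proof}

\begin{proposition}[Mosco I]
If $f_N\in D(\E_N)$ converges weakly to $F$ and $\liminf\E_N(f_N)<\infty$, then $F\in\DE$ and $\E(F)\leq\liminf\E_N(f_N)$.
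\end{proposition}

\begin{proof}
We may assume that the $f_N$ are smooth and that $\E_N(f_N)$ converges. Passing to a subsequence, we may also assume that
\[
\zeta_N:=\bigl(\one_\Omega\sqrt{m_N}\,\nabla_Nf_N\bigr)\circ\Pi_N
\]
has a weak limit $\zeta$ in $L^2(\mu\otimes dx)$. For $h\in\Omega$ put $\xi(h)=\zeta(h)/\sqrt{m(h)}$. Then $\int|\xi|_h^2\,d\mu^+\leq\lim\E_N(f_N)$. By proposition \ref{ms} it remains to verify (\ref{ibp}).

Fix $\psi\in\Sm$ and a test function $G$, with its constant $R$. Let $j_N$ be the step function whose value $j_{N,i}$ on $I_i$ is that of $j_\psi$ at the midpoint, and let $\psi_N=\sum_ij_{N,i}(\lambda_i-\lambda_{i-1})$. Then $\psi_N$ has mean zero and $df_N(\psi_N)=\langle\nabla_Nf_N,j_N\rangle$. By Taylor's formula, $\psi_N-\psi$ is $O(N^{-2})$ at the interior grid points and $O(N^{-1})$ at the end points. So $\psi_N\to\psi$ in $H^1(I)$ and uniformly.

Put $G_{N,s}=G(\cdot-s\psi_N)\rho_{s\psi_N}$ on $X_N$. For large $N$ and all $s\in[0,1]$ this function vanishes outside $\Omega_{2R}$. Integrate the identity $f_N(h+\psi_N)-f_N(h)=\int_0^1df_N|_{h+s\psi_N}(\psi_N)\,ds$ against $G\,d\mu_N$ and change variables to get
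\begin{equation}\label{ibpN}
\int f_N\,(G_{N,1}-G_{N,0})\,d\mu_N=\int_0^1\int G_{N,s}\,\langle\nabla_Nf_N,j_N\rangle\,d\mu_N\,ds.
\end{equation}
Since $\psi_N'$ is constant on the cells, $\rho_{s\psi_N}\circ\Pi_N=\rho_{s\psi_N}$. These densities converge to $\rho_{s\psi}$ in every $L^p(\mu)$, $p<\infty$, and are bounded there uniformly in $s$. Moreover, $m_N\geq m(1/(2R))$ on $\Omega_{2R}$. Therefore
\[
G_{N,s}\circ\Pi_N\to G_s\ \text{ in }L^2(\mu),\qquad
\frac{G_{N,s}\,j_N}{\sqrt{m_N}}\circ\Pi_N\to\frac{G_s\,j_\psi}{\sqrt{m(h)}}\ \text{ in }L^2(\mu\otimes dx),
\]
with norms bounded uniformly in $s$. Each side of (\ref{ibpN}) thus pairs a weakly convergent sequence with a strongly convergent one, and the limit is (\ref{ibp}).
\end{proof}

\noindent\textit{Proof of theorem \ref{thmconv}.}
Strong convergence is preserved by the semigroups, and also by multiplication with a fixed function in $C_b(X^+)$. By the Markov property and induction, $\EE\prod_iF_i(h^N_{t_i})\to\EE\prod_iF_i(h_{t_i})$ for all finite families $F_i\in C_b(X^+)$ and $t_i\geq0$. This identifies every limit point of the tight sequence $(h^N_\cdot)$. \hfill$\Box$

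\subsubsection{Proof of proposition \ref{ms}}\label{secms}

We shall repeatedly use that an $L^2$-limit of a sequence in $\DE$ with bounded energy belongs to $\DE$. We first treat functions which do not feel the constraint.

\begin{lemma}\label{flat}
Let $G:X\to\R$ be bounded, with a weak gradient on $X$ which lies in $L^2(\mu\otimes dx)$. If $G|_\Omega\in\W$, then $G|_\Omega\in\DE$.
\end{lemma}

\begin{proof}
Let $e_i=\sqrt2\cos(\pi i\,\cdot)$. The variables $\langle h,e_i\rangle$, $i\geq1$, are independent Gaussians under $\mu$. Let $\mathcal F_l$ be the $\sigma$-algebra generated by the first $l$ of them. By (\ref{weak}), $\EE(G\,|\,\mathcal F_l)$ is a weakly differentiable function of these $l$ variables. Since $j_{e_i}=e_i'/(\pi i)^2$, its gradient is the orthogonal projection of $\EE(\nabla G\,|\,\mathcal F_l)$ onto the span of $e_1',\dots,e_l'$. Smoothing with the finite dimensional Mehler kernel gives uniformly bounded cylinder functions $G^l\to G$ in $L^2(\mu)$ whose gradients are bounded in $L^2(\mu\otimes dx)$.

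The product $\chi_RG^l$ lies in $\DE$. Its energy is bounded in $l$, because $m(h)\leq m(R)$ on $\mathcal K_R$. Hence $\chi_RG\in\DE$. Finally $\E(\chi_RG)\leq2\Ew(G)+2\norm G_\infty^2\E(\chi_R)$, and we let $R\to\infty$.
\end{proof}

Now let $F\in\W$, extended by zero to $X$. We have to show $F\in\DE$.

\smallskip\noindent\textit{Step 1: Localization.} By truncation we may assume that $F$ is bounded. Replacing $F$ by $\chi_RF$, we may assume that it vanishes outside $\mathcal K_R$. By the Stone--Weierstrass theorem and composition with smooth cut-off functions, disjoint compact subsets of $X$ can be separated by cylinder functions, and every finite open cover of $\mathcal K_R$ has a partition of unity consisting of cylinder functions. So we may even assume that $F$ vanishes outside
\[
\mathcal K=\{g\in\mathcal K_R\,|\,\norm{g-g_0}_\infty\leq1/8\}
\]
for some $g_0\in X^+$. Choose a smooth probability density $b$ supported in the nonempty open set $\{g_0>1/2\}$, and let $\psi=1-b\in\Sm$. Then
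\begin{equation}\label{inward}
g\in\mathcal K,\quad g(x)\leq3/8\qquad\Longrightarrow\qquad\psi(x)=1.
\end{equation}

\noindent\textit{Step 2: Translation.} Let $0<\delta<3/8$. By (\ref{inward}), every $g\in\mathcal K\cap(\Omega+\delta\psi)$ satisfies $\min g>\delta$. Take a cylinder function $\eta$ which equals $1$ on $\mathcal K\cap\{\min g\geq\delta\}$ and $0$ on $\mathcal K\cap\{\min g\leq\delta/2\}$. Then $\eta F$ vanishes outside a compact subset of $\Omega$. By locality it has a weak gradient on all of $X$, which vanishes outside that compact set. There $m(g)\geq m(\delta/2)$ and $\rho_{\delta\psi}$ is bounded. So the function
\[
F_\delta:=(\eta F)(\cdot+\delta\psi)
\]
has a weak gradient on $X$ which lies in $L^2(\mu\otimes dx)$.

On the open set $\Omega+\delta\psi$ we have $\eta F=F$. Consequently
\[
\mu(\Omega)\,\Ew(F_\delta)=\int_{\mathcal K\cap(\Omega+\delta\psi)}\int_Im(g-\delta\psi)\,|\nabla F(g)|^2\,dx\ \rho_{\delta\psi}(g)\,\mu(dg).
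\]
Where $g(x)\leq3/8$, monotonicity of $m$ and (\ref{inward}) give $m(g-\delta\psi)\leq m(g)$. Elsewhere
\[
m(g-\delta\psi)\leq m(R+\norm\psi_\infty)\leq C\,m(3/8)\leq C\,m(g).
\]
Hence $\Ew(F_\delta)\leq C\,\Ew(F)$ with $C$ independent of $\delta$, and $F_\delta\in\DE$ by lemma \ref{flat}. On $\Omega$ we have $F_\delta=F(\cdot+\delta\psi)$. This tends to $F$ in $L^2(\mu)$ as $\delta\to0$, as one sees by approximating $F$ with bounded continuous functions, the densities $\rho_{\delta\psi}$ being bounded in $L^2(\mu)$. Thus $F\in\DE$. \hfill$\Box$

\section{Proof of theorem \ref{thmrupt}}

Given pairwise disjoint closed intervals $J_1,\dots,J_k\subset I$ we write
\[
u_i(h)=\min_{J_i}h,\qquad u=(u_1,\dots,u_k),\qquad\T_J=\{t\geq0\,|\,u(h_t)=0\}\subset\T_k.
\]
The constants $c,C>0$ may depend on $m$, $k$ and the intervals.

\subsection{The Upper Bound}

A cell of level $l$ is an interval $[a4^{-l},(a+1)4^{-l}]\subset I$ with integer $a$. The set $\T_k$ is the countable union of the sets $\T_J$, where the $J_i$ are disjoint cells of a common level $l_0\geq1$. We fix such a family.

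\begin{proposition}\label{upper}
For all integers $K\geq l_0$ there are $F_K\in\DE$ with $0\leq F_K\leq1$ and
\[
\norm{F_K}^2\leq C\,2^{-kK},\qquad\E(F_K)\leq C\,2^{(8-n-k)K},\qquad\E(F_K,F_{K'})=0\quad(K\neq K').
\]
Moreover, $F_K=1$ a.e. on a relatively open subset of $X^+$ which contains all $h\in X^+$ with $u(h)=0$ and $\norm h_{1/3}<\infty$.
\end{proposition}

This gives the upper bounds by classical arguments. By (G), $\norm{h_t}_{1/3}<\infty$ for all $t$, so (\ref{hit}) applies to $\T_J$. If $n+k\geq8$, use $F=K^{-1}\sum_{K\leq K'<2K}F_{K'}$. Then $\norm F^2+\E(F)\leq C/K$, and letting $K\to\infty$ we obtain $\T_J\cap[0,1]=\emptyset$ almost surely. By stationarity part i) of the theorem follows.

If $n+k<8$, use $F=F_K$ and $\tau=2^{-(8-n)K}$. Then $\T_J$ meets a given time interval of length $\tau$ with probability at most $C\tau^{k/(8-n)}$. Hence $\T_J\cap[0,1]$ is covered by intervals of length $\tau$ whose expected number is at most $C\tau^{k/(8-n)-1}$. Therefore $\dim_H\T_k\leq1-k/(8-n)$ almost surely.

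\smallskip

The proof of the proposition needs the following bound on the probability of thin spots.

\begin{lemma}\label{small}
Let $1\leq i\leq k$ and $\omega>0$. Let $E\subset X^+\cap\{u\in[0,\omega]^k\}$ and $E'\subset X$ be Borel sets such that $E+(b-\int b)\subset E'$ for every smooth $b\geq0$ vanishing on $J_i$. Then $\mu(E)\leq C\omega^k\mu(E')$.
\end{lemma}

\begin{proof}
Say $i=1$. Choose smooth functions $b_1,\dots,b_k\geq0$ which are constant near $0$ and near $1$, as follows. The function $b_1$ is not identically zero and vanishes on all the intervals. For $r\geq2$, $b_r$ equals $1$ on $J_r$ and $0$ on the other intervals. For $s\in[0,1]^k$ let $\psi_s=\sum_rs_r(b_r-\int b_r)$. Then $u(h+\psi_s)=u(h)+Ms$, where
\[
(Ms)_1=-\sum_rs_r\int b_r,\qquad(Ms)_r=s_r+(Ms)_1\quad(r\geq2).
\]
The matrix $M$ is invertible. Since $\rho_{-\psi_s}\geq c$ on $X^+$, we have $\mu(E)\leq C\mu(E+\psi_s)$. Integration over $s$ yields
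\[
\mu(E)\leq C\int_{E'}\mathrm{Leb}\{s\,|\,u(h)-Ms\in[0,\omega]^k\}\,\mu(dh)\leq C\omega^k\mu(E').\qedhere
\]
\end{proof}

\noindent\textit{Proof of proposition \ref{upper}.}
For a cell $Q$ of level $l$ let $\eps_Q=2^{-l}=|Q|^{1/2}$. Let $p_Q$ be a smooth probability density supported in $Q$ with $\int(p_Q')^2\leq C\eps_Q^{-6}$, and let $a_Q(h)=\langle h,p_Q\rangle$. On $X^+$ define
\[
v_Q=\log_2\frac{\eps_Q}{(\eps_Q+a_Q)^2},\qquad V_i=\sup_{Q\subset J_i}v_Q,\qquad V=\min_iV_i,\qquad F_K=(V-K)^+\wedge1.
\]
The function $V$ is lower semicontinuous, so $F_K=1$ on the relatively open set $\{V>K+1\}$. If $\norm h_{1/3}<\infty$ and $Q$ contains a zero of $h$, then $a_Q\leq\norm h_{1/3}\eps_Q^{2/3}$. Hence $V(h)=\infty$ if in addition $u(h)=0$. From $(\eps_Q+a_Q)^2\geq\eps_Qa_Q$ we get
\begin{equation}\label{uV}
u_r\leq2^{-V_r}\leq2^{-V}\qquad\text{for all }r.
\end{equation}
Lemma \ref{small} with $E'=X$ now gives $\norm{F_K}^2\leq\mu^+(V>K)\leq C2^{-kK}$.

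Locally on $\Omega$, $v_Q\to-\infty$ uniformly as the level of $Q$ tends to infinity. So $V$ is locally a minimum of finite maxima of smooth functions. For $h\in\Omega$ select the first pair $(i,Q)$, in some fixed enumeration, with $Q\subset J_i$ and $V=V_i=v_Q$. Then $F_K$ has the weak gradient $\one_{\{K<V\leq K+1\}}\nabla v_Q$. These gradients have disjoint supports for different $K$. By proposition \ref{ms} it only remains to estimate $\Ew(F_K)$.

Let $K<V(h)\leq K+1$, let $(i,Q)$ be the selected pair, $l$ the level of $Q$ and $\eps=2^{-l}$. Since $v_Q\leq l$ we have $l>K\geq l_0$. Thus the cell $\hat Q=[y,z]$ of level $l-1$ which contains $Q$ lies in $J_i$. Let $\lambda\geq1$ be the integer with
\[
(\lambda-1)\eps\leq\osc_{\hat Q}h<\lambda\eps,\qquad\text{and put}\quad\omega=36\lambda^2\eps.
\]
The inequality $v_{\hat Q}\leq v_Q$ reads $2\eps+a_{\hat Q}\geq\sqrt2(\eps+a_Q)$. As $a_{\hat Q}\leq a_Q+\lambda\eps$, this implies $\eps+a_Q\leq6\lambda\eps$. Therefore
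\[
\sup_{\hat Q}h\leq7\lambda\eps\leq\omega,\qquad2^{-K-1}\leq2^{-V}\leq\omega.
\]
In particular $\lambda^2\geq2^{l-K}/72$, and $u(h)\in[0,\omega]^k$ by (\ref{uV}). Since $m(r)\leq Cr^n(1+r)^q$ for all $r>0$,
\begin{equation}\label{gradv}
|\nabla v_Q|_h^2\leq C\eps^{-2}\,m(7\lambda\eps)\,\eps^{-6}\leq C\eps^{n-8}\lambda^{n+q}.
\end{equation}

Let $E_{Q,\lambda}$ be the set of those $h\in\Omega\cap\{K<V\leq K+1\}$ which lead to given $Q$ and $\lambda$. Lemma \ref{small} applies to it with
\[
E'=\bigl\{h-h(y)\geq-\omega\text{ on }[0,y],\quad h-h(z)\geq-\omega\text{ on }[z,1],\quad\osc_{\hat Q}h\geq(\lambda-1)\eps\bigr\}.
\]
The three conditions concern Brownian increments on non-overlapping intervals. By the reflection principle their probabilities are at most $1\wedge(\omega/\sqrt y)$, $1\wedge(\omega/\sqrt{1-z})$ and $Ce^{-c\lambda^2}$. Hence
\[
\mu(E_{Q,\lambda})\leq C\eps^k\lambda^{2k+4}e^{-c\lambda^2}\,\frac{\eps^2}{\sqrt{(y+\eps^2)(1-z+\eps^2)}}.
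\]
The sum of the last factor over all $Q$ of level $l$ is at most $C\int_I(x(1-x))^{-1/2}dx<\infty$. Together with (\ref{gradv}) this gives
\[
\Ew(F_K)\leq C\sum_{l>K}2^{(8-n-k)l}\sum_{\lambda^2\geq2^{l-K}/72}\lambda^{n+q+2k+4}e^{-c\lambda^2}\leq C\,2^{(8-n-k)K}.\tag*{$\Box$}
\]

\subsection{The Lower Bound}

Now let $n+k<8$ and fix disjoint closed intervals $J_1,\dots,J_k\subset(0,1)$ of positive length. Choose $\gamma\in(1,2)$ so close to $2$ that
\[
z:=3\gamma+2-n>k.
\]
Note that $z\uparrow8-n$ as $\gamma\uparrow2$. Constants may now also depend on $\gamma$. Let $(P_t)$ be the semigroup of $\E$.

\begin{proposition}\label{lower}
Along a sequence $\delta\to0$ there are probability densities $f_\delta\in L^2(\mu^+)$, vanishing outside $\{u\in[0,3\delta]^k\}$, such that $\norm{P_tf_\delta}^2\leq Ct^{-k/z}$ for all $t\in(0,1]$, with $C$ independent of $\delta$.
\end{proposition}

\begin{lemma}\label{ergodic}
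The stationary process $(h_t)$ is mixing.
\end{lemma}

\begin{proof}
Let $\E(F)=0$. By (\ref{weak}), $F(h+\psi)=F(h)$ a.e. on $\Omega\cap(\Omega-\psi)$ for all $\psi\in\Sm$. Suppose that $A=\Omega\cap\{F>a\}$ has positive measure. The union of its translates by the finite rational combinations of $e_1,e_2,\dots$ is invariant under these translations, so it has full $\mu$-measure by the zero-one law \cite[section 2.5]{Bog}. Hence $F>a$ a.e. on $\Omega$. Thus $F$ is constant. By the spectral theorem $P_tG\to\int G\,d\mu^+$ for every $G\in L^2(\mu^+)$, which implies mixing.
\end{proof}

We conclude by the second moment method. Let $0<\beta<1-k/z$ and consider the random measures $\nu_\delta(dt)=f_\delta(h_t)\,dt$ on $[0,1]$. Their mean total mass is $1$, and by reversibility
\[
\EE\iint\frac{\nu_\delta(ds)\,\nu_\delta(dt)}{|t-s|^\beta}=\int_0^1\int_0^1\frac{\norm{P_{|t-s|/2}f_\delta}^2}{|t-s|^\beta}\,ds\,dt\leq C.
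\]
This also bounds the second moment of the total mass. By the inequalities of Paley--Zygmund and Markov there are $c',C'>0$ such that, with probability at least $c'$, the measure $\nu_\delta$ has mass at least $1/2$ and $\beta$-energy at most $C'$. With probability at least $c'$ this happens for infinitely many $\delta$. A weak limit point is then a nonzero measure of finite $\beta$-energy. It is carried by $\T_J$, because $t\mapsto u(h_t)$ is continuous. By Frostman's criterion, $\dim_H(\T_J\cap[0,1])\geq\beta$ with positive probability. By lemma \ref{ergodic}, almost surely $\dim_H(\T_J\cap[i,i+1])\geq\beta$ for infinitely many $i\in\N$. Letting $\beta\uparrow1-k/z$ and $\gamma\uparrow2$ completes the proof of theorem \ref{thmrupt}.

\smallskip

It remains to prove proposition \ref{lower}. We transport almost dry profiles into the interior of $\Omega$, moving liquid only over short distances. Put $\alpha=1-1/\gamma\in(0,1/2)$ and fix $\kappa\in(1/2,1/\gamma)$. Let $y_i(h)$ be the leftmost minimizer of $h$ on $J_i$, and let $J^c$ be the closure of $I\setminus\bigcup_iJ_i$. Consider the conditions
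\begin{equation}\label{good}
\norm h_\alpha\leq R,\qquad h(x)-u_i(h)\geq R^{-1}|x-y_i(h)|^\kappa\quad\text{for all $i$ and }x\in J_i.
\end{equation}
For $\mu$-a.e. $h$ they hold with some finite $R$. Indeed, on either side of its minimum over an interval, Brownian motion is a rescaled meander \cite{Den}. The law of the meander is absolutely continuous with respect to that of a three-dimensional Bessel process $Y$ started at $0$ \cite{Imh}, and $Y_t/t^\kappa\to\infty$ as $t\to0$ for $\kappa>1/2$ \cite{DE}.

\begin{lemma}\label{slab}
There are $R<\infty$ and $s_0\in(0,1/8]$ such that for all $\delta\in\{s_0/N\,|\,N\in\N\}$ the set
\[
A_\delta=\{h\in X\,|\,(\ref{good})\text{ holds},\ h\geq1/4\text{ on }J^c,\ u(h)\in(0,\delta]^k\}
\]
satisfies $\mu(A_\delta)\geq c\,\delta^k$.
\end{lemma}

\begin{proof}
Choose $\psi_i\in\Sm$ equal to $1$ on $J_i$ and to $0$ on the other intervals, and $s_0\leq1/8$ with $s_0\sum_i\norm{\psi_i}_\infty\leq1/4$. The set $\{u\in(0,s_0)^k,\ h>1/2\text{ on }J^c\}$ is open and nonempty in $X$, hence has positive measure. So does its subset $A$ on which (\ref{good}) holds with a sufficiently large constant $R'$. Divide $(0,s_0]^k$ into $N^k$ cubes $s+(0,\delta]^k$. For one of them, $A\cap\{u\in s+(0,\delta]^k\}$ has measure at least $\mu(A)N^{-k}$. Subtracting $\sum_is_i\psi_i$ maps this set into $A_\delta$, with $R=R'+\sum_i\norm{\psi_i}_\alpha$, and changes its measure by a bounded factor.
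\end{proof}

\noindent\textit{Proof of proposition \ref{lower}.}
Take $\varphi\in C_c^\infty((-2,2))$ with $\varphi(x)=x$ on $[-1,1]$. Let $h$ have law $\mu(\cdot\,|\,A_\delta)$, and let $\theta$ be independent of $h$ and uniform on $[1,2]^k$. Let $\bar y_i$ be the point of $\delta^\gamma\mathbb Z$ closest to $y_i(h)$, the smaller one in case of a tie. For $\eps\in[\delta,\eps_0]$ put $\ell=\eps^\gamma$ and
\[
H_\eps=h+Z_\eps,\qquad Z_\eps(x)=\eps\sum_i\theta_i\,\varphi'\Bigl(\frac{x-\bar y_i}\ell\Bigr).
\]
Here $\eps_0\leq 1$ is a small constant which does not depend on $\delta$, and we only consider $\delta\leq\eps_0$. At the end points of $J_i$ we have $h-u_i(h)\geq1/8$. By the H\"older bound, $y_i$ has distance at least $(8R)^{-1/\alpha}$ from them. So for small $\eps_0$ the $i$-th summand of $Z_\eps$ is supported in the interior of $J_i$. Moreover $Z_\eps\in\Sm$.

\smallskip\noindent\textit{Step 1: The minimizers do not move.} If $|x-y_i|\leq\ell/2$, then $Z_\eps(x)=\eps\theta_i$. For all other $x\in J_i$,
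\[
h(x)-h(y_i)\geq R^{-1}(\ell/2)^\kappa>2\norm{Z_\eps}_\infty
\]
if $\eps_0$ is small, since $\gamma\kappa<1$. Hence
\begin{equation}\label{moved}
y_i(H_\eps)=y_i(h),\qquad u(H_\eps)=u(h)+\eps\theta.
\end{equation}
In particular $H_\eps\in\Omega$, and $H_\eps\geq\eps$ on $\bigcup_iJ_i$.

\smallskip\noindent\textit{Step 2: The law of $H_\eps$ is at most $C\eps^{-k}\mu^+$.} Fix $\theta$ and split $A_\delta$ according to the value of $\bar y=(\bar y_1,\dots,\bar y_k)$. On each piece, $Z_\eps$ is a fixed element of $\Sm$. We have $\int(Z_\eps')^2\leq C\eps^2/\ell\leq C$. The function $Z_\eps''$ has integral zero over each $J_i$, so that
\[
\Bigl|\int Z_\eps'\,dh\Bigr|=\Bigl|\sum_i\int_{J_i}Z_\eps''(x)\bigl(h(x)-h(\bar y_i)\bigr)\,dx\Bigr|\leq C\eps\,\ell^{\alpha-1}=C.
\]
Thus $\rho_{Z_\eps}(h+Z_\eps)\leq C$. By (\ref{moved}) the images of different pieces are disjoint, and they lie in $\Omega\cap\{u\in\eps\theta+(0,\delta]^k\}$. By lemma \ref{slab}, the conditional law of $H_\eps$ given $\theta$ therefore has a $\mu^+$-density bounded by
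\[
C\delta^{-k}\,\one_{\{u\in\eps\theta+(0,\delta]^k\}}.
\]
For a fixed value of $u$, the average of the indicator over $\theta$ is at most $(\delta/\eps)^k$. This proves the claim.

\smallskip\noindent\textit{Step 3: The cost of the transport.} The flux of $Z_\eps$ is
\[
j_\eps(x)=-\eps\ell\sum_i\theta_i\,\varphi\Bigl(\frac{x-\bar y_i}\ell\Bigr).
\]
Its derivative $\partial_\eps j_\eps$ is bounded by $C\ell$ and is supported on a subset of $\bigcup_iJ_i$ of measure at most $4k\ell$. There $m(H_\eps)\geq c\eps^n$, whence
\[
\int_I\frac{(\partial_\eps j_\eps)^2}{m(H_\eps)}\,dx\leq C\ell^3\eps^{-n}=C\eps^{z-2}.
\]
For a cylinder function $F$, the Cauchy--Schwarz inequality and step 2 yield
\[
\Bigl|\frac d{d\eps}\EE F(H_\eps)\Bigr|=\bigl|\EE\langle\nabla F(H_\eps),\partial_\eps j_\eps\rangle\bigr|\leq C\eps^{(z-k)/2-1}\,\E(F)^{1/2}
\]
as well as $|\EE F(H_\eps)|\leq C\eps^{-k/2}\norm F$. Let $f_\delta$ be the $\mu^+$-density of $H_\delta$. By (\ref{moved}) it can be chosen to vanish outside $\{u\in[0,3\delta]^k\}$. Integrating from $\delta$ to $\eps$ and using $z>k$, we arrive at
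\begin{equation}\label{trace}
\Bigl|\int Ff_\delta\,d\mu^+\Bigr|\leq C\eps^{-k/2}\bigl(\norm F+\eps^{z/2}\,\E(F)^{1/2}\bigr).
\end{equation}
This also holds for $0<\eps<\delta$, because $\norm{f_\delta}\leq C\delta^{-k/2}$, and it extends to all $F\in\DE$ by closure. For $G\in L^2(\mu^+)$ apply (\ref{trace}) with $F=P_tG$ and $\eps=\eps_0t^{1/z}$. Since $\E(P_tG)\leq\norm G^2/t$, we obtain
\[
\Bigl|\int G\,P_tf_\delta\,d\mu^+\Bigr|\leq Ct^{-k/(2z)}\norm G.\tag*{$\Box$}
\]

\section{Appendix: On a connection to Bessel processes}

The following heuristic is not used in the proofs, but it explains the exponents. A thin spot of height $\eps$ has the Brownian width $\eps^2$. According to (\ref{stfe}) it relaxes in time $(\eps^2)^4/m(\eps)=\eps^{8-n}$. For $n<8$ the intrinsic distance to a profile with $k$ dry points is therefore of order $r=\eps^{(8-n)/2}$. The profiles with $k$ such spots have measure of order $\eps^k=r^d$, where
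\[
d=\frac{2k}{8-n}.
\]
This suggests comparing the distance with a Bessel process of dimension $d$. Such a process hits zero if and only if $d<2$, and its zero set then has dimension $1-d/2$, in agreement with theorem \ref{thmrupt}. In this picture, for $7\leq n<8$ the dry profiles lie at finite distance but form a polar set. This would account for the gap between the exponent $8$ of the rate functional in \cite{GGKO} and the exponent $7$ of the process.

\end{document}
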